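# Multi-Term Disjunctions on the Second-Order Cone and Its Cross-Sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kılınç-Karzan and Yıldız derived closed-form convex inequalities that describe the closed convex hull of a two-term disjunction on the second-order cone. We extend their theorem to any number of strictly feasible linear terms and to every cross-section of the cone. On ellipsoids and paraboloids, one explicit piecewise quadratic inequality always gives the hull. On hyperboloids and on the cone itself, the hull is given by a family with one scalar parameter, whatever the number of terms, and this parameter can be eliminated by solving equations of degree at most four. For two terms we determine exactly when one inequality suffices. In all other cases, in dimension at least four, no finite system of quadratic inequalities describes the hull. Finally, the boundary of the hull always lies on hypersurfaces of degree at most eight, and three terms already attain this bound.

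## 1 Introduction

The continuous relaxation of a mixed-integer program over the second-order cone $\mathbb K^n:=\{x\in\mathbb R^n:\|(x_1;\dots;x_{n-1})\|_2\le x_n\}$ has a feasible set $S=\mathbb K^n\cap L$, where $L$ is an affine subspace. If the interior of a polyhedron contains no solution of the program, then every solution satisfies a disjunction $\bigvee_{i=1}^m c_i^\top x\ge d_i$. The strongest closed convex relaxation obtainable from it is
$$C:=\overline{\operatorname{conv}}(C_1\cup\dots\cup C_m),\qquad C_i:=\{x\in S:\ c_i^\top x\ge d_i\}.$$
Disjunctive programming [2, 7] represents $C$ with one copy of the variables per term. This paper describes $C$ explicitly in the original variables.

Such descriptions were first found for split disjunctions, by Dadush et al. [8], Andersen and Jensen [1], and Modaresi et al. [11]. Belotti et al. [3] treated two terms under disjointness and boundedness assumptions. Kılınç-Karzan and Yıldız [10] treated general two-term disjunctions on $\mathbb K^n$. Their main theorem gives a family of convex inequalities describing $C$, and they give sufficient conditions for one member to be enough. Yıldız and Cornuéjols [15] showed that one inequality is enough for two terms on ellipsoids and paraboloids, and for certain disjunctions, including splits, on hyperboloids. Burer and Kılınç-Karzan [5] and Modaresi and Vielma [12] replaced the two terms by one nonconvex quadratic constraint, under additional conditions. Yıldız and Kılınç-Karzan [16] studied two terms on other regular cones. For more terms, Bienstock and Michalka [4] showed how to separate linear cuts for the epigraph of a convex quadratic function over the complement of a polyhedron. To our knowledge, no closed-form description was known for general disjunctions with three or more terms, or for general two-term disjunctions on hyperboloids.

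We treat all of these cases. As in [10], we use duality to group valid linear inequalities into nonlinear ones, and we assume strict feasibility. The terms may overlap and may be unbounded.

Section 2 collects preliminaries. Section 3 proves the $m$-term version of the main inequality of [10] (Theorem 1). Section 4 shows that it gives the hull on ellipsoids and paraboloids (Theorem 2). Section 5 describes the hull on hyperboloids and cones (Theorems 3 and 4) and decides when one inequality suffices for two terms (Theorem 5). Section 6 gives the optimal degree bound and shows that no such bound exists when terms may consist of two inequalities (Theorem 6).

## 2 Preliminaries

### 2.1 Notation and Assumptions

We write $\mathbb K$ for the second-order cone of the appropriate dimension, $\tilde x:=(x_1;\dots;x_{n-1})$, $t_+:=\max\{t,0\}$, and $\Delta$ for the standard simplex in $\mathbb R^m$. With $J:=\operatorname{diag}(1,\dots,1,-1)$, let
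$$\langle u,v\rangle:=u^\top Jv,\qquad N(u):=\langle u,u\rangle,\qquad q(x):=-N(x).$$
A vector $u$ is *spacelike* if $N(u)>0$, that is, if $u\notin\pm\mathbb K$. In that case $|u|:=\sqrt{N(u)}$.

A set is *described in degree $k$* if it is a finite Boolean combination of polynomial inequalities of degree at most $k$. Its boundary then lies in the union of the zero sets of the nonzero polynomials used. A finite system of conic quadratic inequalities in $x$ is described in degree two.

If $L$ misses $\operatorname{int}\mathbb K$, then $S$ lies in a ray. We ignore this trivial case. Otherwise $\mathbb K\cap\operatorname{span}L$ is isomorphic to a second-order cone, so we may assume that $L=\mathbb R^n$ or $L=\{x:h^\top x=1\}$ with $h\notin-\mathbb K$. If $h$ is spacelike, an automorphism of $\mathbb K$ makes it a multiple of the first unit vector, and we delete the first coordinate. This leaves two forms, with $n\ge2$:

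* **(E)** $S=\{x\in\mathbb K:h^\top x=1\}$ with $0\ne h\in\mathbb K$. This is an ellipsoid or a paraboloid.
* **(H)** $S=\{x\in\mathbb K:Q(x)\ge0\}$ with $Q:=q-\kappa$ and $\kappa\ge0$. This is a hyperboloid if $\kappa>0$ and the cone itself if $\kappa=0$.

**Assumption 1.** For each $i$, the function $c_i^\top x-d_i$ takes both signs on $S$.

This says that $C_i$ is strictly feasible and differs from $S$. It is in force throughout.

In form (H), Assumption 1 gives $d_i>0$ when $c_i\in\mathbb K$, and $d_i<0$ when $c_i\in-\mathbb K$. In this form we scale the terms so that **every spacelike $c_i$ has $|c_i|=1$**, and we put $d_{\min}:=\min_id_i$. If $\kappa=0$, $d_{\min}\le0$, and some $c_i\in\mathbb K$, then $C$ contains $0$ and has recession cone $\mathbb K$, so $C=\mathbb K$. We exclude this case.

### 2.2 Valid Linear Inequalities

We call $\mu^\top x\ge\mu_0$ a *cut* if $\mu_0=\inf_{x\in C}\mu^\top x$ and the inequality is not valid for $S$. The set $C$ consists of the points of $S$ that satisfy all cuts. By Lagrangian duality, each cut has multipliers $\beta_i\geq0$ with
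$$(\mu-\beta_ic_i)^\top x\ge\mu_0-\beta_id_i\qquad\text{for all }x\in S. \tag{1}$$
They are positive because the cut is not valid for $S$.

In form (H), $\inf_{x\in S}\alpha^\top x$ equals $\sqrt{\kappa q(\alpha)}$ for $\alpha\in\mathbb K$ and $-\infty$ otherwise. Thus (1) reads
$$\mu-\beta_ic_i\in\mathbb K,\qquad \mu_0-\beta_id_i\le\sqrt{\kappa\, q(\mu-\beta_ic_i)}. \tag{2}$$
When $\kappa=0$, it follows that $\mu_0=\min_i\beta_id_i$, so $\mu_0$ has the sign of $d_{\min}$.

The next lemma removes most of the freedom in the multipliers. For two terms, normalizing to equal length is an idea used in [15].

**Lemma 1.** *If $\mu$ and $c$ are spacelike and $\mu-\beta c\in\mathbb K$ for some $\beta\ge0$, then $\mu/|\mu|-c/|c|\in\mathbb K$.*

*Proof.* We may assume $|\mu|=|c|=1$ and $\beta\ne1$. Note that $\beta>0$. The convex function $N(\mu-tc)=t^2-2\langle\mu,c\rangle t+1$ is nonpositive at $t=\beta$. Hence $\langle\mu,c\rangle>1$, so the function is negative at $t=1$ and $\mu,c$ are linearly independent. As $t$ moves from $\beta$ to $1$, the vector $\mu-tc$ therefore stays in $(\mathbb K\cup-\mathbb K)\setminus\{0\}$. By connectedness it stays in $\mathbb K$. ∎

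## 3 Deriving the Multi-Term Cut

### 3.1 A Convex Inequality for $m$ Terms

**Theorem 1.** *Let $b_1,\dots,b_m\in\mathbb R^n$ and $D_{ij}:=\frac12N(b_i-b_j)$. For all $x\in\mathbb K$,*
$$F(x):=\inf\{\mu^\top x:\ \mu-b_i\in\mathbb K\ \ \forall i\}=\max_{\lambda\in\Delta}\Big\{\sum_i\lambda_ib_i^\top x+\sqrt{q(x)\,(\lambda^\top D\lambda)_+}\Big\}. \tag{3}$$
*In particular, for every $b_0\in\mathbb R$, the inequality $F(x)\ge b_0$ is convex and valid for the disjunction $\bigvee_ib_i^\top x\ge b_0$ on $\mathbb K$.*

*Proof.* Let $x\in\operatorname{int}\mathbb K$. Then $x=\sqrt{q(x)}\,\Lambda e^n$ for a linear map $\Lambda$ such that $\Lambda$ and $\Lambda^\top$ preserve $N$ and $\mathbb K$. Replacing $\mu,b_i$ by $\Lambda^\top\mu,\Lambda^\top b_i$ and using homogeneity, we may assume $x=e^n$.

For $\lambda\in\Delta$ and $b:=\sum_i\lambda_ib_i$, we have the identity
$$\sum_i\lambda_iN(\mu-b_i)=\|\tilde\mu-\tilde b\|_2^2-(\mu_n-b^\top e^n)^2+\lambda^\top D\lambda. \tag{4}$$
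If $\mu$ is feasible, the left side is nonpositive and $\mu_n\ge b^\top e^n$. Hence $\mu_n\ge b^\top e^n+\sqrt{(\lambda^\top D\lambda)_+}$.

Conversely, $F(e^n)$ is the minimum over $\tilde\mu$ of the coercive convex function $\max_i\{b_{i,n}+\|\tilde\mu-\tilde b_i\|_2\}$. At a minimizer, either $\tilde\mu=\tilde b_i$ for an active index $i$, or $0$ is a convex combination of the active gradients $(\tilde\mu-\tilde b_i)/\|\tilde\mu-\tilde b_i\|_2$. In both cases $\tilde\mu=\tilde b$ for some $\lambda\in\Delta$ supported on active indices. For this $\lambda$ the left side of (4) is zero, which gives equality in (3).

Finally, $F$ is finite, superadditive, positively homogeneous, and upper semicontinuous on $\mathbb K$. Hence $F(x+\varepsilon e^n)\to F(x)$ as $\varepsilon\downarrow0$, and (3) extends to the boundary. The last claim holds because $F$ is concave and $F(x)\ge b_i^\top x$. ∎

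For $m=2$ and spacelike $b_1-b_2$, the inequality $F(x)\ge b_0$ becomes
$$2b_0-(b_1+b_2)^\top x\le\sqrt{((b_1-b_2)^\top x)^2+N(b_1-b_2)\,q(x)},$$
which is Theorem 1 of [10] when $b_1=\beta c_1$ and $b_2=c_2$.

Computing $F(e^n)$ is the problem of finding the smallest ball that encloses given balls. The optimality condition used above is known for that problem; see Cavaleiro and Alizadeh [6]. In particular, $F$ can be evaluated by a second-order cone program in $n$ variables.

### 3.2 A Piecewise Quadratic Form

The maximization in (3) can be removed. Let $D$ be symmetric with zero diagonal, and let $s\in\mathbb R^m$. Put $\psi_D(s):=0$ if some $s_i\le0$. Otherwise put
$$\psi_D(s):=\min\big\{s_I^\top D_I^{-1}s_I:\ \emptyset\ne I\subseteq\{1,\dots,m\},\ \det D_I\ne0,\ D_I^{-1}s_I\ge0\big\},$$
where $D_I$ is a principal submatrix and $\min\emptyset=+\infty$. Note that $\psi_{GDG}(Gs)=\psi_D(s)$ for every positive diagonal matrix $G$.

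**Proposition 1.** *In Theorem 1, let $s_i:=b_0-b_i^\top x$. Then $F(x)\ge b_0$ if and only if $\psi_D(s)\le q(x)$.*

*Proof.* Both conditions hold if some $s_i\le0$, so let $s>0$. By (3), $F(x)\ge b_0$ if and only if $v\,q(x)\ge1$, where
$$v:=\max\{\lambda^\top D\lambda:\ \lambda\ge0,\ s^\top\lambda=1\}\ge0.$$
We show that $v=1/\psi_D(s)$. For a set $I$ in the definition of $\psi_D$, the vector $\lambda_I=D_I^{-1}s_I/(s_I^\top D_I^{-1}s_I)$ is feasible. This gives $v\ge1/\psi_D(s)$.

If $v>0$, take a maximizer $\lambda$ with minimal support $I$. Stationarity gives $D_I\lambda_I=vs_I$. If $D_Iz=0$ with $z\ne0$, then $s_I^\top z=0$, and moving along $z$ produces a maximizer with smaller support. So $D_I$ is nonsingular, $D_I^{-1}s_I=\lambda_I/v\ge0$, and $s_I^\top D_I^{-1}s_I=1/v$. ∎

**Corollary 1.** *Let $a_1,\dots,a_m$ be spacelike and $x\in\mathbb K$. Put $D_{ij}:=|a_i||a_j|-\langle a_i,a_j\rangle$ and $s_i:=-a_i^\top x$. Then $\psi_D(s)\le q(x)$ if and only if $\nu^\top x\ge0$ for all $\nu\in\bigcap_i(\mathbb R_+a_i+\mathbb K)$.*

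*Proof.* By scaling, assume $|a_i|=1$, so that $D_{ij}=\frac12N(a_i-a_j)$. Vectors $\nu\in\mathbb K$ impose no condition. Any other $\nu$ in the intersection is spacelike, since $\nu\in-\mathbb K$ would force $a_i\in-\mathbb K$. Lemma 1 then gives $\nu/|\nu|-a_i\in\mathbb K$ for all $i$. Apply Proposition 1 with $b_i=a_i$ and $b_0=0$. ∎

## 4 When Is One Inequality Always Enough?

### 4.1 Ellipsoids, Paraboloids, and Homogeneous Disjunctions

**Theorem 2.** *Suppose that either*

1. *$S$ has form (E), and $a_i:=c_i-d_ih$; or*
2. *$S=\mathbb K$ and $d_{\min}=0$, and $a_i:=c_i$.*

*Then the $a_i$ are spacelike. With $D_{ij}:=|a_i||a_j|-\langle a_i,a_j\rangle$,*
$$C=\{x\in S:\ \psi_D(-a_1^\top x,\dots,-a_m^\top x)\le q(x)\}.$$
*In particular, $C$ is described in degree two.*

*Proof.* In the first case $a_i^\top x$ takes both signs on $\mathbb K$. In the second case $c_i\notin\pm\mathbb K$ by Section 2.1. So the $a_i$ are spacelike. Every inequality $\nu^\top x\ge0$ of Corollary 1 is valid for $C$, because $a_i^\top x\ge0$ on $C_i$.

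It remains to see that every cut has this form. In the first case put $\nu:=\mu-\mu_0h$. By (1), $(\nu-\beta_ia_i)^\top x\ge0$ on $S$, and hence on its closed conic hull $\mathbb K$. Thus $\nu-\beta_ia_i\in\mathbb K$. In the second case $\mu_0=0$, and (2) applies. ∎

### 4.2 Example with Many Terms

Consider $y_1\ge t\vee\dots\vee y_m\ge t$ on the unit ball $\|y\|_2\le1$, where $|t|<1$. Here $x=(y;1)$ and $a_i=(e^i;-t)$, so $D_{ij}=1$ for $i\ne j$. A point of the ball with all $s_i:=t-y_i>0$ lies in $C$ if and only if some set $I$ of size $k\ge2$ satisfies
$$(k-1)\max_{i\in I}s_i\le\sum_{i\in I}s_i\qquad\text{and}\qquad\frac1{k-1}\Big(\sum_{i\in I}s_i\Big)^2-\sum_{i\in I}s_i^2\le1-\|y\|_2^2.$$

## 5 Hyperboloids and Cones

This section covers the remaining instances: $S$ has form (H), and $\kappa>0$ or $d_{\min}\ne0$.

### 5.1 A One-Parameter Description of the Hull

Let $T:=\mathbb R$ if $\kappa>0$, and $T:=\{\tau:\tau d_{\min}>0\}$ if $\kappa=0$. For $\tau\in T$ we truncate the right-hand sides:
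$$d_i(\tau):=\begin{cases}\min\{d_i,\tau\}&\text{if $c_i$ is spacelike},\\ d_i&\text{otherwise},\end{cases}\qquad p_i(\tau):=(c_i,d_i(\tau)).$$
For pairs $p=(c,d)$ and $p'=(c',d')$, let $r(p):=\sqrt{d^2+\kappa N(c)}$ and
$$\delta(p,p'):=-\langle c,c'\rangle+\begin{cases}\dfrac{r(p)r(p')-dd'}{\kappa}&\text{if }\kappa>0,\\[2mm]\dfrac{d'N(c)}{2d}+\dfrac{dN(c')}{2d'}&\text{if }\kappa=0.\end{cases}$$
Put $D(\tau)_{ij}:=\delta(p_i(\tau),p_j(\tau))$ and $s_i(x,\tau):=d_i(\tau)-c_i^\top x$, and define
$$H_\tau:=\{x\in S:\ \psi_{D(\tau)}(s(x,\tau))\le Q(x)\}.$$

**Theorem 3.** $C=\bigcap_{\tau\in T}H_\tau$.

To relate $H_\tau$ to Section 3, set
$$\begin{aligned}b(p)&:=(-d/\sqrt\kappa;\,c)/r(p),&\hat x&:=(\sqrt\kappa;x),&b_0&:=0&&\text{if }\kappa>0,\\ b(p)&:=c/r(p),&\hat x&:=x,&b_0&:=\operatorname{sign}d_{\min}&&\text{if }\kappa=0.\end{aligned}$$
If $\kappa>0$, then $(-d_i(\tau)/\sqrt\kappa;c_i)$ is spacelike, either because $c_i$ is spacelike or by Assumption 1. If $\kappa=0$, then every $d_i(\tau)$ has sign $b_0$. In both cases $r(p_i(\tau))>0$, and all the quantities above are well defined. For $x\in S$ we have $\hat x\in\mathbb K$ and $q(\hat x)=Q(x)$. For pairs of this kind,
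$$b_0-b(p)^\top\hat x=\frac{d-c^\top x}{r(p)},\qquad\frac12N\big(b(p)-b(p')\big)=\frac{\delta(p,p')}{r(p)r(p')}. \tag{5}$$

We say that $p=(c,d)$ *certifies* $\mu^\top x\ge\mu_0$ if, for some $\beta\ge0$,
$$\mu-\beta c\in\mathbb K\qquad\text{and}\qquad|\mu_0-\beta d|\le\sqrt{\kappa\,q(\mu-\beta c)}.$$
The inequality is then valid for $\{x\in S:c^\top x\ge d\}$.

**Lemma 2.** *$H_\tau$ is the set of $x\in S$ that satisfy every inequality certified by all of $p_1(\tau),\dots,p_m(\tau)$. In particular, $H_\tau$ is closed and convex and contains $C$.*

*Proof.* For $\kappa>0$, certification means $(-\mu_0/\sqrt\kappa;\mu)\in\mathbb R_+b(p)+\mathbb K^{n+1}$. Use Corollary 1 and (5). For $\kappa=0$, it means that either $\mu_0=0$ and $\mu\in\mathbb K$, or, after positive scaling, $\mu_0=b_0$ and $\mu-b(p)\in\mathbb K$. Use Proposition 1 and (5). The inclusion $C\subseteq H_\tau$ follows from $d_i(\tau)\le d_i$. ∎

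Theorem 3 follows from Lemma 2 and the next lemma.

**Lemma 3.** *Every cut $\mu^\top x\ge\mu_0$ is certified by all $p_i(\tau)$ for some $\tau\in T$. If $\mu$ is spacelike, one can take $\tau=\mu_0/|\mu|$. Otherwise one can take $\tau$ with $d_i(\tau)=d_i$ for all $i$.*

*Proof.* We first claim that $(c_i,d_i)$ certifies the cut whenever some $\beta'\ge0$ satisfies
$$\mu-\beta'c_i\in\mathbb K\qquad\text{and}\qquad\mu_0\ge\beta'd_i. \tag{6}$$
If $\mu_0-\beta'd_i\le\sqrt{\kappa q(\mu-\beta'c_i)}$, take $\beta=\beta'$. Otherwise, (2) and continuity give a $\beta$ between $\beta'$ and $\beta_i$ with $\mu_0-\beta d_i=\sqrt{\kappa q(\mu-\beta c_i)}$. Here $\mu-\beta c_i\in\mathbb K$ by convexity. This proves the claim.

If $c_i\in-\mathbb K$, then $d_i<0$, and (6) holds for all large $\beta'$. So these indices need no further attention.

Suppose $\mu\in\mathbb K$. Then $\mu_0>0$, since the cut is not valid for $S$. Hence (6) holds with $\beta'=0$ for every $i$. Moreover $T$ is unbounded above, so any large $\tau$ works.

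Suppose $\mu\in-\mathbb K$. Then (2) gives $c_i\in-\mathbb K$ for all $i$, and any $\tau\in T$ works.

Finally, suppose $\mu$ is spacelike, scale so that $|\mu|=1$, and let $\tau:=\mu_0\in T$. By (2), no $c_i$ lies in $\mathbb K$. For spacelike $c_i$, Lemma 1 gives $\mu-c_i\in\mathbb K$. If $\tau\ge d_i$, then (6) holds with $\beta'=1$. If $\tau<d_i$, then $p_i(\tau)=(c_i,\tau)$ certifies the cut with $\beta=1$. ∎

**Corollary 2.** *We have $C=H_\tau$ for a single $\tau$ in each of the following cases:*

1. *$\operatorname{conv}\{c_1,\dots,c_m\}$ meets $\mathbb K$;*
2. *all $c_i$ lie in $-\mathbb K$;*
3. *all $c_i$ are spacelike and $d_1=\dots=d_m$.*

*Proof.* We check that Lemma 3 never requires truncation. In the first case, a nonnegative combination of the inclusions in (2) shows that every cut has $\mu\in\mathbb K$. In the second case there is nothing to truncate. If all $c_i$ are spacelike, a cut with $|\mu|=1$ satisfies $\mu-c_i\in\mathbb K$ for all $i$, so $\mu_0\ge d_{\min}$. This settles the third case. ∎

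### 5.2 Eliminating the Parameter

Call $d_i$ a *breakpoint* if $c_i$ is spacelike and $d_i\in T$. The breakpoints divide $T$ into at most $m+1$ open intervals. We reparametrize $T$ by $\sigma:=\tau+\sqrt{\tau^2+\kappa}$ if $\kappa>0$, and by $\sigma:=\tau$ if $\kappa=0$. Let
$$B(x,\tau):=\begin{pmatrix}D(\tau)&s(x,\tau)\\ s(x,\tau)^\top&Q(x)\end{pmatrix}.$$

**Theorem 4.**

**(a)** *On each of these intervals, $\sigma^2$ times any minor of $B$ is a polynomial of degree at most four in $\sigma$ and at most two in $x$.*

**(b)** *Given $x\in S$, mark in $T$ the breakpoints and the isolated zeros of these minors. Then mark one point in each remaining open interval. The point $x$ lies in $C$ if and only if $x\in H_\tau$ for the finitely many marked $\tau$.*

**(c)** *$C$ is described in a degree bounded by an absolute constant. The number of polynomials used is bounded in terms of $m$ alone.*

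*Proof.* Fix an interval, and let $\chi\in\{0,1\}^m$ indicate the indices that are truncated on it. For $\kappa>0$ we have $\tau=\frac12(\sigma-\kappa/\sigma)$ and $\sqrt{\tau^2+\kappa}=\frac12(\sigma+\kappa/\sigma)$. Hence, for every $\kappa\ge0$ and every $u$ with $N(u)=1$,
$$\delta\big((u,\tau),p_j(\tau)\big)=\varphi_j(\tau)-\langle u,c_j\rangle. \tag{7}$$
Here $\varphi_j=1$ if $\chi_j=1$, and otherwise $\varphi_j$ is a fixed linear combination of $\sigma$ and $1/\sigma$. It follows that
$$B=B_0(x)+(\chi;0)\,w(\sigma)^\top+w(\sigma)\,(\chi;0)^\top,$$
where the entries of $w$ are linear combinations of $\sigma$ and $1/\sigma$. A minor is affine in each rank-one summand, so it has degree at most two in $w$. The variable $x$ occurs only in the last row and column, quadratically in the corner and affinely elsewhere. This proves (a).

By Cramer's rule and the Schur complement formula, the signs of the minors of $B$ determine whether $x\in H_\tau$. With Theorem 3, this proves (b).

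For (c), take the polynomials in (a) together with the linear polynomials in $\sigma$ that define the interval. The sign patterns they attain are determined by their signs near $-\infty$ and by statements of the form "the $j$th real root of $P_1$ exists, and $P_2$ has a given sign at it, or immediately to its right." Each such statement is a first-order condition on at most ten coefficients. By the Tarski–Seidenberg theorem, it is equivalent to a fixed Boolean combination of polynomial inequalities in those coefficients. The coefficients are quadratic in $x$, which proves (c). ∎

### 5.3 The Complete Picture for Two Terms

For $m=2$, the cases in Theorem 2 and Corollary 2 overlap with the sufficient conditions of [5, 10, 15]. We now show that the list is complete.

Let $m=2$. Suppose that neither of $C_1,C_2$ contains the other and that no case of Corollary 2 applies. After relabeling, $c_2$ is spacelike, and either $c_1\in-\mathbb K$, or $c_1$ is spacelike with $d_1<d_2$. Define
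$$T':=\{\tau\in T:\ \tau\le d_2,\ \text{and }\tau\ge d_1\text{ if $c_1$ is spacelike}\},\qquad\delta(\tau):=\delta\big((c_1,d_1),(c_2,\tau)\big).$$
Differentiation shows that $\delta$ is strictly convex and strictly increasing on $T'$. Indeed, $\delta'(d_1)=0$ when $c_1$ is spacelike, and $\delta'>0$ throughout $T$ when $c_1\in-\mathbb K$.

The function $\delta$ is positive near $\sup T'$. If $d_2\in T$, then $\delta(d_2)\le0$ would make $C_1$ and $C_2$ nested, by (5). If $d_2\notin T$, then $\kappa=0$ and $\delta(\tau)\to\infty$ as $\tau\uparrow0$.

Let $(\tau_-,\tau_+)$ be the interior of $\{\tau\in T':\delta(\tau)>0\}$. Put $\omega_-:=1/\delta'(\tau_+)$ and $\omega_+:=1/\delta'(\tau_-)$. Values at endpoints are understood as limits, and $0\cdot\infty=0$. Define
$$\Phi(\omega):=\begin{cases}\tau_+-\omega\,\delta(\tau_+)&\text{if }0\le\omega\le\omega_-,\\ \langle c_1,c_2\rangle\,\omega-\sqrt{N(c_1)\omega^2-2d_1\omega-\kappa}&\text{if }\omega_-<\omega<\omega_+,\\ \tau_-&\text{if }\omega\ge\omega_+.\end{cases}$$

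On $S$, every inequality in the family of [10], and the inequality defining each $H_\tau$, can be written as
$$2\,(e_1-c_1^\top x)_+(e_2-c_2^\top x)_+\le\gamma\,Q(x) \tag{8}$$
with constants $e_1,e_2$ and $\gamma\ge0$.

**Theorem 5.** *Under the hypotheses of this subsection:*

**(a)** $\displaystyle C=C_1\cup\Big\{x\in S\setminus C_1:\ c_2^\top x\ge\Phi\Big(\frac{Q(x)}{2(d_1-c_1^\top x)}\Big)\Big\}.$

**(b)** *If $n\ge3$, no finite set of inequalities (8) describes $C$ within $S$.*

**(c)** *If $n\ge4$, then $C$ cannot be described in degree two.*

*Proof of (a).* By Lemma 3 and the proof of Corollary 2, only $\tau\in T'$ is needed in Theorem 3. Let $x\in S\setminus C_1$ and $\omega:=Q(x)/(2(d_1-c_1^\top x))$. For $\tau\in T'$, we have $x\in H_\tau$ if and only if $c_2^\top x\ge\tau-\omega\,\delta(\tau)_+$. It remains to maximize this concave function of $\tau$.

For $\omega\le\omega_-$, the supremum occurs at $\tau_+$. For $\omega\ge\omega_+$, it occurs at $\tau_-$, and $\omega_+$ is finite only if $\tau_-$ is a zero of $\delta$. Otherwise it occurs where $\omega\delta'(\tau)=1$. With $r_1:=r(c_1,d_1)$, its value there is
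$$\langle c_1,c_2\rangle\omega-\sqrt{\big(\omega^2r_1^2-(\kappa+\omega d_1)^2\big)/\kappa}$$
if $\kappa>0$. If $\kappa=0$, its value is $\langle c_1,c_2\rangle\omega-\omega d_1/\tau$, where $(\omega d_1/\tau)^2=N(c_1)\omega^2-2d_1\omega$. Both values equal $\Phi(\omega)$. ∎

Parts (b) and (c) are proved in the appendix. For $\kappa=0$, part (a) carries out in closed form the optimization over multipliers outlined in [10].

### 5.4 Example with No Quadratic Description

Consider $-x_n\ge-1\,\vee\,-x_2\ge0$ on $\mathbb K^n$, with $n\ge3$. Here $\delta(\tau)=\frac12(\tau-1/\tau)$, $(\tau_-,\tau_+)=(-1,0)$, and $(\omega_-,\omega_+)=(0,1)$. A point of $\mathbb K^n$ with $x_n>1$ lies in $C$ if and only if
$$x_2\le\sqrt{1-\Big(1-\frac{q(x)}{2(x_n-1)}\Big)_+^2}.$$
The case $n=3$ is an example in [10], where the boundary is piecewise quadratic. By Theorem 5(c), this fails for every $n\ge4$.

## 6 How Large Can the Degree Be?

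We have not optimized the constant in Theorem 4(c). For the polynomials that define the boundary, however, the best constant can be determined.

**Theorem 6.**

**(a)** *For all $m$, $n$, and $S$, the relative boundary of $C$ lies in a finite union of algebraic hypersurfaces of degree at most eight in the affine hull of $S$.*

**(b)** *For the disjunction $x_1\ge1\vee x_2\ge2\vee x_3\ge3$ on $\mathbb K^4$, an irreducible hypersurface of degree eight meets the boundary of $C$ in dimension three. Hence $C$ cannot be described in degree seven.*

**(c)** *If terms may consist of two inequalities, there is no bound. For every $k\ge1$, there is such a disjunction on $\mathbb K^{k+3}$, with $k+1$ terms, whose hull cannot be described in degree at most $2^{k/2}$.*

The proof is in the appendix. Its lower bounds use dual varieties, following the approach to boundaries of convex hulls in Ranestad and Sturmfels [14]. A surface of degree eight associated with a curve of genus one also occurs for the convex hull of two circles [13].

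## 7 Appendix

### 7.1 Proofs for Section 5

*Proof of Theorem 5(b) and (c).* Let $Z:=\{z:c_2^\top z=0\}$. Since $c_2$ is spacelike, $Z$ meets $\operatorname{int}\mathbb K$, and $\mathbb K\cap Z$ is a second-order cone of dimension $n-1\ge2$.

We claim that some $z_0\in Z\cap\operatorname{bd}\mathbb K$ has $c_1^\top z_0<0$. Otherwise $c_1^\top z\geq0$ on $\mathbb K\cap Z$, and conic duality gives $c_1-\eta c_2\in\mathbb K$ for some real $\eta$. If $\eta\le0$, the first case of Corollary 2 applies. If $\eta>0$, then $c_1\notin-\mathbb K$, so $c_1$ is spacelike. Lemma 1 then gives $c_1-c_2\in\mathbb K$, and $d_1<d_2$ yields $C_2\subseteq C_1$. Both outcomes are excluded.

For $\omega\in(\omega_-,\omega_+)$ and $z\in Z$, put
$$\rho:=\sqrt{N(c_1)\omega^2-2d_1\omega-\kappa},\qquad x(\omega,z):=J(\omega c_1-\rho c_2)+z.$$
Direct expansion gives, for $x=x(\omega,z)$,
$$c_2^\top x=\Phi(\omega),\qquad Q(x)=2\omega\,(d_1-c_1^\top x)+q(z). \tag{9}$$
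Restrict $\omega$ to a small interval, and $z$ to a neighborhood of a large multiple of $z_0$. Then $x(\omega,z)\in\operatorname{int}S\setminus C_1$.

On $(\omega_-,\omega_+)$ we have $\Phi'(\omega)=-\delta(\tau)$, where $\omega\delta'(\tau)=1$. So $\Phi$ is strictly decreasing and strictly convex there. By part (a) and (9), $x(\omega,z)\in C$ if and only if $q(z)\ge0$. The points with $q(z)=0$ therefore lie on $\operatorname{bd}C$.

(b) Suppose finitely many inequalities (8) describe $C$ within $S$. By analyticity, for one of them, one of the functions
$$e_1-c_1^\top x,\qquad e_2-c_2^\top x,\qquad 2(e_1-c_1^\top x)(e_2-c_2^\top x)-\gamma Q(x)$$
vanishes at $x(\omega,tz_0)$ for an open set of $(\omega,t)$. The first is nonconstant in $t$, and the second is nonconstant in $\omega$. For the third, the coefficient of $t$ gives $e_2-\Phi(\omega)=\gamma\omega$, contradicting strict convexity.

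(c) Suppose $C$ is described in degree two. Then a nonzero polynomial $P$ of degree at most two vanishes at $x(\omega,z)$ for $\omega$ in an interval and $z$ in an open piece of $Z\cap\operatorname{bd}\mathbb K$. As $\dim Z\ge3$, the form $q|_Z$ is irreducible. Hence $P(x(\omega,z))=\gamma q(z)$ for all $z\in Z$, where $\gamma$ depends only on the quadratic part of $P$. We can therefore write
$$P(x)=\gamma q(x)+(c_2^\top x)(u^\top x)+v^\top x+v_0.$$
The part of $P(x(\omega,z))$ that is linear in $z$ must vanish:
$$-2\gamma\omega\,c_1^\top z+\Phi(\omega)\,u^\top z+v^\top z=0\qquad\text{for all }z\in Z.$$
The functions $1,\omega,\Phi(\omega)$ are linearly independent, and $c_1^\top z_0\ne0$. So $\gamma=0$, and $u,v$ are multiples of $c_2$. Then $P$ is a polynomial in $c_2^\top x$ with the infinitely many roots $\Phi(\omega)$, a contradiction. ∎

### 7.2 Proofs for Section 6

*Proof of Theorem 6(a).* By Theorem 2, we may work in the setting of Section 5. We first assume that $\langle\cdot,\cdot\rangle$ is nondegenerate on the span of every subset of the $c_i$.

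**Step 1: local reduction.** The boundary of $C$ is semialgebraic of pure dimension $n-1$. It has a dense subset that is a finite union of connected analytic semialgebraic manifolds $U$ of this dimension. A polynomial that vanishes on an open subset of $U$ vanishes on $U$. So we may treat one $U$, shrink it freely, and assume that it lies in no hypersurface of degree at most two.

Each $H_\tau$ is described in degree two. After shrinking, $U$ therefore avoids $\operatorname{bd}S$ and the boundary of the untruncated $H_\tau$, if there is one. By Lemmas 2 and 3, the tangent hyperplane at $x\in U$ gives a cut $\mu(x)^\top y\ge\tau(x)$ with $N(\mu(x))=1$, and $x\in\operatorname{bd}H_{\tau(x)}$. In particular, $\tau(x)$ is not constant. Neither is $\mu(x)$, since $U$ is not flat. Shrink $U$ so that $\tau(U)$ is an open interval without breakpoints and $\mu(x)$ is never parallel to any $c_i$.

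For $N(\mu)=1$ and $\tau\in T$, the pair $p_i(\tau)$ certifies $\mu^\top y\ge\tau$ if and only if $b(\mu,\tau)-b(p_i(\tau))\in\mathbb K$. For $\kappa>0$ this uses Lemma 1. At $(\mu(x),\tau(x))$ this vector is nonzero, and near a nonzero point $\mathbb K$ is defined by $N\le0$. By (5) and (7), certification is therefore locally equivalent to
$$\langle\mu,c_i\rangle\ge\varphi_i(\tau).$$
Shrink $U$ so that the set $I$ of indices with equality is constant.

**Step 2: a multiple root.** Let $V:=\operatorname{span}\{c_i:i\in I\}$, and let $W$ be its orthogonal complement for $\langle\cdot,\cdot\rangle$. The $V$-component of $\mu(x)$ is determined by the equations $\langle v,c_i\rangle=\varphi_i(\tau)$ for $i\in I$. It is thus a function $v(\tau)$ whose entries are linear combinations of $1/\sigma$, $1$, and $\sigma$. Let $\xi(x)$ be the $W$-component of $Jx$, and put
$$f(\tau):=1-N(v(\tau)),\qquad\ell(x,\tau):=v(\tau)^\top x-\tau,\qquad R(x):=N(\xi(x)).$$

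Write $\mu(x)=v(\tau(x))+w(x)$. By Step 1, the inequality $(v(\tau)+w)^\top y\ge\tau$ is valid for $C$ whenever $(w,\tau)\in W\times\mathbb R$ is near $(w(x),\tau(x))$ and $N(w)=f(\tau)$. Hence $(w(x),\tau(x))$ is a local minimizer, with value zero, of
$$\ell(x,\tau)+\langle w,\xi(x)\rangle\qquad\text{subject to}\qquad N(w)=f(\tau).$$

If $f\equiv0$, scaling $w$ and varying $\tau$ give $\ell=\partial_\tau\ell=0$. In this case put $P:=\sigma\ell$.

Otherwise, shrink $U$ so that $f(\tau(x))\ne0$. Then $w(x)\ne0$, and $R$ is a nonzero quadratic form. A Lagrange multiplier $\theta$ gives
$$\xi=2\theta w,\qquad\partial_\tau\ell=-\theta f',\qquad\ell=-2\theta f,\qquad R=4\theta^2f.$$
So $\ell^2-Rf$ and its $\tau$-derivative vanish at $\tau(x)$. In this case put $P:=(\sigma\ell)^2-R\,\sigma^2f$.

In both cases $P$ is a nonzero polynomial of degree at most two in $x$ and at most four in $\sigma$. Moreover, $P=\partial_\sigma P=0$ at $(x,\sigma(x))$ for all $x\in U$.

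**Step 3: the discriminant.** No repeated factor of $P$ involves $x$. This is clear in the first case. In the second, such a factor would make $P(\cdot,\sigma)$ a multiple of the square of an affine function. But on $\{x:Jx\in W\}$ we have $P=\sigma^2(\tau^2-fR)$. For generic $\sigma$, this has nonzero constant and quadratic parts and no linear part, so it is not such a multiple.

Divide $P$ by its largest factor that depends only on $\sigma$, and call the result $P_0$. Then $P_0$ is squarefree. After shrinking $U$, we still have $P_0=\partial_\sigma P_0=0$ at $(x,\sigma(x))$. Let $j:=\deg_\sigma P_0$. If $j\le1$, the coefficients of $P_0$ vanish on $U$, contrary to our assumption on $U$. Otherwise the discriminant of $P_0$ in $\sigma$ is a nonzero polynomial in $x$ of degree at most $2(2j-2)$ that vanishes on $U$. This suffices for $j\le3$.

For $j=4$, we have, up to a constant, $P_0=p^2-Rg$ with $p=\sigma\ell$ quadratic in $\sigma$ and $g=\sigma^2f$. Regard $R$ and the coefficients of $p$ as indeterminates. For generic $p$ and $R\to0$, the four roots form two pairs, each with gap $O(|R|^{1/2})$. The discriminant is therefore divisible by $R^2$. As a polynomial in $x$ it has degree at most twelve, so it equals $R(x)^2E(x)$ with $E\neq0$ and $\deg E\le8$. Since $R$ does not vanish identically on $U$, the polynomial $E$ does.

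**Step 4: degenerate data.** Approximate the $c_i$ by vectors that satisfy the nondegeneracy assumption. The closed conic hull of $S\times\{1\}$ has a compact base. By Assumption 1, the parts of this base cut out by $c_i^\top x\ge d_it$ vary continuously in the Hausdorff metric, and so does the convex hull of their union. Hence every boundary point of $C$ is a limit of boundary points of the approximating hulls.

Each approximating boundary is covered by hypersurfaces of degree at most eight. By Theorem 4(c), the number of irreducible hypersurfaces needed is bounded along the sequence. Normalize their defining polynomials and pass to a convergent subsequence. The limits are nonzero polynomials of degree at most eight whose zero sets cover $\operatorname{bd}C$. ∎

For the lower bounds we use the following classical facts [9, Chapters 1 and 2]. Let $\Gamma$ be an irreducible complex projective curve of degree $e\ge2$. Its dual variety $\Gamma^*$, the closure of the set of its tangent hyperplanes, is an irreducible hypersurface of some degree $e^*$. If $\Gamma$ is smooth of genus $g$, then $e^*=2e+2g-2$. In general $e\le e^*(e^*-1)$, by biduality and Plücker's formula applied to a generic plane projection.

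**Lemma 4.** *Let $C\subseteq\mathbb R^n$ be closed, convex, and semialgebraic. Let $\mu(u)^\top x\ge\mu_0(u)$ be an analytic semialgebraic family of valid inequalities, for $u$ in an open interval, that traces an arc of such a curve $\Gamma$. Suppose the face defined by each $u$ has dimension at least $n-2$ and contains a point that is tight for no other $u$. Then $\Gamma^*$ meets $\operatorname{bd}C$ in dimension $n-1$, and every description of $C$ has degree at least $e^*$.*

*Proof.* The relative interiors of these faces are pairwise disjoint, so their union has dimension $n-1$. For $x$ in the face defined by $u$, the nonnegative function $u'\mapsto\mu(u')^\top x-\mu_0(u')$ has a multiple zero at $u$. Hence $x\in\Gamma^*$, except possibly for finitely many $u$. Some nonzero polynomial of any description therefore vanishes on an $(n-1)$-dimensional subset of $\Gamma^*$. It is then divisible by the equation of $\Gamma^*$. ∎

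*Proof of Theorem 6(b).* For $\tau\in(2,3)$, let
$$\mu_1:=\frac\tau2+\frac1{2\tau},\qquad\mu_2:=\frac\tau4+\frac1\tau,\qquad\mu:=\Big(\mu_1;\ \mu_2;\ 1;\ \sqrt{\mu_1^2+\mu_2^2}\Big).$$
The vectors $\alpha_1:=\mu-\tau e^1$, $\alpha_2:=\mu-\frac\tau2e^2$, and $\alpha_3:=\mu-e^3$ are linearly independent and lie in $\operatorname{bd}\mathbb K$. So $\mu^\top x\ge\tau$ is valid for $C$.

Since $\mu_1<\tau$ and $\mu_2<\tau/2$, suitable positive multiples of $-J\alpha_1$ and $-J\alpha_2$ have $x_1=1$ and $x_2=2$, respectively. These two points are tight. The vector $-J\alpha_3$ is a recession direction of $C_3$ with $\mu^\top J\alpha_3=0$. Hence the face has dimension at least two. The first of the two points is the only tight point of $C_1$, and its third coordinate $-2/(\tau-1/\tau)$ determines $\tau$. Thus Lemma 4 applies.

The curve traced by $(\mu:\tau)$ is
$$(2\tau^2+2:\ \tau^2+4:\ 4\tau:\ y:\ 4\tau^2),\qquad y^2=5\tau^4+16\tau^2+20.$$
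The quartic has four distinct roots, and the coordinates span $1,\tau,\tau^2,y$. This is the standard embedding of a curve of genus one as a smooth quartic in a three-dimensional projective space. Hence $e^*=8$. ∎

*Proof of Theorem 6(c).* Use coordinates $(x_1,\dots,x_k,y,z,t)$ on $\mathbb K^{k+3}$, and fix distinct angles $\theta_i\in(0,\pi/2)$. Consider
$$(y\ge0)\ \vee\ \bigvee_{i=1}^k\big(x_i\ge0,\ \ y\cos\theta_i+z\sin\theta_i\ge0\big).$$
For $u$ near $0$, put $\ell_i:=\cos\theta_i+u\sin\theta_i$, $\mu_i:=\sqrt{1-\ell_i^2}$, and
$$\mu:=\Big(\mu_1;\dots;\mu_k;\ 1;\ u;\ \sqrt{u^2+\textstyle\sum_i\mu_i^2}\Big).$$
Let $a_0:=e^{k+1}$ and $a_i:=\mu_ie^i+\ell_i(\cos\theta_i\,e^{k+1}+\sin\theta_i\,e^{k+2})$. For $0\le i\le k$, the linear function given by $a_i$ is nonnegative on the $i$th term, and $N(\mu)=N(a_i)=\langle\mu,a_i\rangle=1$. Hence $\alpha_i:=\mu-a_i\in\operatorname{bd}\mathbb K$, and $\mu$ defines a valid homogeneous inequality.

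The $k+1$ vectors $-J\alpha_i$ are linearly independent, satisfy their respective terms, and are tight. The vector $-J\alpha_0$ spans the only tight ray of the term $y\ge0$. This ray determines $u/\mu_1$, and hence $u$ near $0$. Thus Lemma 4 applies.

The roots $\tan(\theta_i/2)$ and $-\cot(\theta_i/2)$ of the polynomials $1-\ell_i^2$ are all distinct. So $\mathbb C(u,\mu_1,\dots,\mu_k)$ has degree $2^k$ over $\mathbb C(u)$. Since $u$ is a ratio of two coordinates of $\mu$, the curve has degree $e\ge2^k$. Therefore $e^*>2^{k/2}$. ∎
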